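\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[All smooth monomial Togliatti systems of cubics]{The complete classification of smooth monomial Togliatti systems of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all smooth monomial Togliatti systems of cubics in any number of variables, removing the minimality hypothesis from the theorem of Micha{\l}ek and Mir\'o-Roig. More generally, we determine every set of cubic monomials which parametrizes a smooth projective variety.

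We also show that no comparable list exists in higher degree. For each $d\ge 4$, the logarithm of the number of minimal smooth monomial Togliatti systems of degree $d$ on $\PP^n$ is asymptotic to $n^{d-1}\log n/(d-1)!$.
\end{abstract}

\maketitle

\section{Introduction}

A projective variety satisfies a Laplace equation of order $s$ when its general $s$-th osculating space is smaller than expected. The classical example, due to Togliatti \cite{T}, is the surface in $\PP^5$ parametrized by the six ternary monomials $x_i^2x_j$, $i\ne j$. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} showed that Laplace equations of order $d-1$ on projections of the $d$-th Veronese variety correspond, by apolarity, to artinian ideals generated in degree $d$ which fail the weak Lefschetz property in degree $d-1$. Such ideals, and their apolar linear systems, are called \emph{Togliatti systems}.

\vskip 2mm
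Correcting a conjecture of Ilardi \cite{I}, the authors of \cite{MMO} proposed a list of smooth monomial Togliatti systems of cubics, indexed by partitions of the variables. Micha{\l}ek and Mir\'o-Roig \cite[Theorem 3.4]{MMR} proved that it is exactly the list of the \emph{minimal} ones. This does not determine the others, because a smooth system need not be contained in a smooth minimal one. An example in five variables is given in \cite[Section 2]{MMR}. The same paper asks for a classification in every degree. For $d\ge 4$, minimal systems with few generators have been classified in \cite{MM} and \cite{MS}.

\vskip 2mm
Our first goal is to complete the classification for cubics. We find all sets of cubic monomials which parametrize a smooth variety, with no further hypothesis (Theorem \ref{allsmooth}), and then single out the Togliatti systems (Theorem \ref{mainthm}). When the variety has dimension $n$, there are exactly two families besides the partition systems: certain products of three sets of variables, and certain scrolls. The proof uses neither the classification in \cite{MMR} nor a computer, and it recovers that classification as a corollary.

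Our second goal is to show that neither the degree nor the smoothness assumption can be dropped in the same way. For $d\ge4$ every $(d-1)$-uniform hypergraph occurs inside a minimal smooth monomial Togliatti system of degree $d$, and we find the exact asymptotics of the logarithm of the number of these systems. The same count holds for cubics if smoothness is not required (Theorem \ref{count}).

\vskip 2mm
The analogue of Theorem \ref{allsmooth} for quadrics is essentially the classification of smooth edge polytopes by Ohsugi and Hibi \cite{OH}. Manifolds connected by conics were studied by Ionescu and Russo \cite{IR}, and manifolds connected by rational cubics by Occhetta and Paterno \cite{OP1,OP2}. The latter authors proved that the Picard number is at most three if the manifold is covered by lines, and is unbounded otherwise. Our list displays this dichotomy explicitly in the toric case.

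\vskip 2mm
The paper is organized as follows. Section 2 contains the definitions and the two standard criteria that we use. In Section 3 we describe the examples and prove the classification. The main idea is to replace the given variables by facets of the polytope (Lemma \ref{weights}). The number of remaining facets through a vertex can then be read off from the support of the corresponding monomial (Lemma \ref{local}), and in degree three this leaves few cases. Section 4 deals with higher degrees.

\vskip 2mm\noindent{\bf Notation.}
We write $R=k[x_0,\dots,x_n]$, where $n\ge2$ and $k$ is algebraically closed of characteristic zero, and $L=x_0+\dots+x_n$. Monomials are identified with their exponent vectors. The product of sets of monomials is the set of products, so $U^j$ is the set of monomials of degree $j$ in a set of variables $U$. We denote by $\deg_U$ the degree in the variables of $U$, and by $\PP_U$ the space of lines in $k^U$. The symbol $\subset$ allows equality.

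\section{Definitions and preliminary results}

\noindent{\bf A. Togliatti systems.}
A \emph{monomial system} of degree $d$ is a non-empty set $P\subset R_d$ of monomials. We let $X_P\subset\PP^{|P|-1}$ be the closure of the image of the rational map given by $P$. We let $I_P$ be the ideal generated by the monomials of degree $d$ which are not in $P$.

\begin{defn}
We call $P$ a \emph{monomial Togliatti system} if it contains no pure power $x_i^d$, if $|P|\ge\dim R_{d-1}$, and if multiplication by a general linear form $(R/I_P)_{d-1}\to(R/I_P)_d$ is not injective. It is \emph{smooth} if $X_P$ is smooth. It is \emph{minimal} if $I_P$ is minimal for inclusion, that is, if no monomial Togliatti system properly contains $P$.
\end{defn}

The first two conditions say that $I_P$ is artinian with at most $\binom{n+d-1}{n-1}$ generators. The third says that the weak Lefschetz property fails in degree $d-1$. When $\dim X_P=n$, it means that $X_P$ satisfies a Laplace equation of order $d-1$ \cite[Theorem 3.2]{MMO}. We also allow $\dim X_P<n$.

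\begin{prop}\label{criterion}
Suppose that $P$ contains no pure power and that $|P|\ge\dim R_{d-1}$. The following are equivalent:
\begin{enumerate}
\item $P$ is a Togliatti system;
\item $Lf\in I_P$ for some non-zero $f\in R_{d-1}$;
\item some non-zero form of degree $d-1$ vanishes on $P\subset\Z^{n+1}$.
\end{enumerate}
If $P$ is a minimal Togliatti system, the forms in (2) and (3) are unique up to scalars.
\end{prop}

\begin{proof}
Rescaling the variables preserves $I_P$ and takes a general linear form to $L$, so (1) and (2) are equivalent. For (3) see \cite[Proposition 1.1]{P} and \cite[Proposition 3.4]{MM}. The ideal $(x_0^d,\dots,x_n^d)$ has the weak Lefschetz property \cite{St}. Hence a Togliatti system $P$ omits a monomial $m$ which is not a pure power. If (2) or (3) had two independent solutions, a non-zero combination of them would be a solution for $P\cup\{m\}$.
\end{proof}

\noindent{\bf B. Smooth polytopes.}
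Let $\Pi$ be a polytope of full dimension with vertices in an affine lattice $M$. The \emph{neighbours} of a vertex $v$ are the first lattice points after $v$ on the edges through $v$. The polytope is \emph{smooth} if the vectors from each vertex to its neighbours form a lattice basis.

For a facet $F$, let $\ell_F$ be the lattice distance from $F$, an affine function which is non-negative on $\Pi$. If $\Pi$ is smooth, the functions $\ell_F$ with $v\in F$ are lattice coordinates, and the neighbours of $v$ are the unit vectors. Thus each edge at $v$ leaves exactly one facet through $v$. Also, a non-empty intersection of two facets is contained in no third facet.

\begin{prop}[{\cite[Chapter 5, Corollary 3.2]{GKZ}}]\label{GKZ}
Let $M$ be the affine lattice generated by a monomial system $P$, and let $\Pi=\conv P$. The following are equivalent:
\begin{enumerate}
\item $X_P$ is smooth;
\item for every vertex $v$, the quotients $m/v$, $m\in P$, generate a free commutative monoid;
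\item $\Pi$ is smooth with respect to $M$, and $P$ contains the neighbours of all vertices.
\end{enumerate}
\end{prop}

When $X_P$ is smooth, we call the set of all vertices and their neighbours the \emph{skeleton} of $P$. Every system between the skeleton and $\Pi\cap M$ has the same monoids at the vertices, and so defines a variety isomorphic to $X_P$. For cubics each edge has lattice length at most three, so the skeleton contains all lattice points on the edges.

\section{The Main Theorem}

We begin with three families of systems of cubics for which $X_P$ is smooth. The sets of variables in these examples and in Theorem \ref{mainthm} are non-empty.

\begin{ex}[Truncated simplices]\label{trunc}
Let $B_1,\dots,B_s$, $s\ge0$, be pairwise disjoint subsets (\emph{blocks}) of a set of variables $W$, with $|W\setminus B_i|\ge2$. Put
$$T=T(W;B_1,\dots,B_s)=\{m\in W^3\mid \deg_{B_i}m\le2\text{ for all }i\}.$$
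A squarefree monomial of $T$ can be written $xyz$, where $z$ shares no block with $x$ or $y$. It is then the midpoint of $x^2z,y^2z\in T$. If $x$ is in no block, $x^2y$ is the midpoint of $x^3,xy^2\in T$. This leaves two kinds of vertices:
\begin{itemize}
\item $x^3$ with $x$ in no block, where the monoid is freely generated by the quotients $y/x$, $y\in W\setminus\{x\}$;
\item $x^2y$ with $x\in B_i$ and $y\notin B_i$, where it is freely generated by $y/x$, the $x'/x$ with $x\ne x'\in B_i$, and the $y'/y$ with $y\ne y'\in W\setminus B_i$.
\end{itemize}
Hence $X_T$ is smooth. These are the charts of the blow-up of $\PP_W$ along the disjoint linear spaces $\PP_{B_i}$. If the blocks cover $W$, the skeleton is
$$P(B_1,\dots,B_s)=\bigcup_{i\ne j}B_i^2B_j .$$
When $W$ is the set of all variables, these skeleta are the systems of \cite{MMO,MMR}.
\end{ex}

\begin{ex}[Products]\label{prod}
Let $P=UVW$, where the sets of variables $U,V,W$ satisfy one of the following conditions:
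\begin{itemize}
\item[(a)] $U\subset V\subset W$;
\item[(b)] $U=V\cap W$;
\item[(c)] $U\cup W\subset V$ and $U\cap W=\emptyset$;
\item[(d)] $U\subset V$ and $|V\cap W|\le1$;
\item[(e)] the three pairwise intersections have at most one element each, and they are not three distinct singletons.
\end{itemize}
Condition (e) says that the incidence graph between the three sets and the variables has no cycle. Equivalently, the direction spaces of $\conv U$, $\conv V$ and $\conv W$ are independent. In the same way, $|V\cap W|\le1$ says that those of $\conv V$ and $\conv W$ are independent.

The variety $X_P$ is the closure of the image of the torus in the Segre variety $\PP_U\times\PP_V\times\PP_W$. It consists of the triples of lines $(p_U,p_V,p_W)$ subject to the following conditions on coordinate projections. In (a), $p_V$ projects into $p_U$ and $p_W$ into $p_V$. In (b), both $p_V$ and $p_W$ project into $p_U$. In (c), $p_V$ projects into $p_U\oplus p_W$. In (d), $p_V$ projects into $p_U$. In (e) there is no condition. Indeed, each of these loci is an iterated projective bundle, and its points with non-zero coordinates form the image of the torus. So $X_P$ is smooth, of Picard number at most three.
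\end{ex}

\begin{ex}[Scrolls]\label{scroll}
Let $U$ be a set of variables and $Y$ a non-empty set of monomials of degrees $0$, $1$ or $2$. For $y\in Y$, let $\bar y$ be obtained by setting the variables of $U$ equal to $1$. Assume that the points $\bar y$ are distinct and affinely independent, and put
$$S(U;Y)=\bigcup_{y\in Y}y\,U^{3-\deg y}.$$
For fixed non-zero values of the variables in $U$, the point $(y)_{y\in Y}$ runs over the whole torus of $\PP^{|Y|-1}$. Thus $X_{S(U;Y)}$ is the projective bundle of $\bigoplus_y\cO(3-\deg y)$ over $\PP_U$, in its tautological embedding. It is smooth of dimension $|U|+|Y|-2$.
\end{ex}

An affinely independent set of monomials parametrizes a linear space. We will prove that there are no further examples.

\begin{thm}\label{allsmooth}
Let $P$ be any monomial system of cubics. Then $X_P$ is smooth if and only if $P$ is affinely independent, or $P$ is contained in one of the systems of Examples \ref{trunc}--\ref{scroll} and contains its skeleton.
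\end{thm}

\begin{thm}\label{mainthm}
Let $P\subset R_3$ be a set of at least $\binom{n+2}{2}$ monomials. Then $P$ is a smooth Togliatti system if and only if one of the following holds.
\begin{enumerate}
\item $P=P(B_1,\dots,B_s)$ for a partition of all the variables into $s\ge3$ blocks.
\item $P=UVW$, where $U\cap W=\emptyset$, and each of $U$, $W$ either is contained in $V$ or has at most one variable in common with $V$.
\item $P=S(U;Y)$ is as in Example \ref{scroll}, and $Y$ contains none of $1$, $u$, $u^2$ with $u\in U$.
\item $P(B_1,\dots,B_s)\subset P\subset T(W;B_1,\dots,B_s)$ for a partition of a proper subset $W$ of the variables into $s\ge3$ blocks.
\end{enumerate}
We have $\dim X_P=n$ always in case (1) and never in case (4). In case (2) this holds exactly when $U\cup V\cup W$ contains all variables and $V$ meets both $U$ and $W$. In case (3) it holds exactly when $|U|+|Y|=n+2$.
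\end{thm}

Both proofs will be completed after Lemma \ref{two}. The difficulty is that $P$ may span a proper sublattice, and that the coordinate hyperplanes need not cut out facets of $\conv P$. We avoid both problems by changing variables.

\begin{defn}
Let $\Pi$ be a smooth polytope of positive dimension. A \emph{weighting of degree $\delta$} is a set $Z$ of facets, together with positive integers $w(z)$, $z\in Z$, such that
$$\sum_{z\in Z}w(z)\ell_z=\delta$$
and the functions $\ell_z$ embed the affine span of $\Pi$ in $\RR^Z$. The facets not in $Z$ are called \emph{extra}. We put $t=|Z|-\dim\Pi$.
\end{defn}

The linear parts of the $\ell_z$ span the dual space and satisfy a non-trivial relation, so $t\ge1$. The next lemma is a combinatorial form of Cox's description of maps to a smooth toric variety \cite{C}.

\begin{lem}\label{weights}
Let $P$ be a monomial system of cubics with $X_P$ smooth of positive dimension. Then $\Pi=\conv P$ has a weighting of degree $\delta\le3$ with the following property. There are monomials $\mu_z\in R$ of degree $w(z)$ and $\mu\in R$ of degree $3-\delta$ such that each $p\in\Pi\cap M$ is the monomial $\mu\prod_z\mu_z^{\ell_z(p)}$.
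\end{lem}

\begin{proof}
The exponent of $x_i$ is an affine function, integral on $M$ and non-negative on $\Pi$. In the lattice coordinates at a vertex where it is smallest, it reads $c_i+\sum_Fc_{iF}\ell_F$ with non-negative integer coefficients. Put $\mu=\prod_i x_i^{c_i}$ and $\mu_F=\prod_ix_i^{c_{iF}}$. Let $Z$ consist of the facets with $\mu_F\ne1$, and let $w(z)=\deg\mu_z$. The exponents add up to $3$ and separate the points of the affine span, so this is a weighting.
\end{proof}

Until the end of Lemma \ref{two}, we fix a smooth polytope $\Pi\subset\RR^Z$ with a weighting of degree $\delta\le3$. We regard $z\in Z$ as a variable of degree $w(z)$. A lattice point $p$ of $\Pi$ then becomes the monomial $\prod z^{\ell_z(p)}$ of degree $\delta$. Let $A$ be the set of these monomials, and let $\supp p$ be the set of variables dividing $p$. Every $z\in Z$ divides some vertex. We write $\ell_B=\sum_{z\in B}\ell_z$, and we use the notation $S(U;Y)$ with weighted degrees as well.

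\begin{lem}\label{local}
Let $v$ be a vertex. For $z\in Z\setminus\supp v$, let $v^z$ be the neighbour of $v$ on the edge leaving the facet $z$.
\begin{enumerate}
\item Exactly $|\supp v|-t$ extra facets contain $v$. Hence $t\le|\supp v|\le\delta$.
\item The monomial $v^z$ is $z$ times a monomial in $\supp v$. If $v'$ is the other endpoint of this edge, then $\ell_z(v')$ is the lattice length of the edge, $\supp v'\subset\supp v\cup\{z\}$, and $|\supp v'|\ge|\supp v|$.
\item On an edge at $v$ leaving an extra facet, the support stays inside $\supp v$.
\item If $a\in\supp v$ does not divide $v^z$, then $\ell_a(v)=1$.
\item If $|\supp v|=t$, every point of $\Z^Z$ in the affine span of $\Pi$ is a lattice point.
\end{enumerate}
\end{lem}

\begin{proof}
There are $|Z|-t$ facets through $v$, and $|Z|-|\supp v|$ of them are in $Z$. This gives (1). Statements (2), (3) and (5) follow from the lattice coordinates at $v$. For the last inequality in (2), note that $v'$ lies on all the extra facets through $v$, and apply (1). In (4), the edge cannot continue beyond $v^z$, so it has length one. Seen from $v^z$ it leaves the facet $a$, and (2) applies.
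\end{proof}

By (1), we must consider the cases $t=\delta$, $t=1$ and $(t,\delta)=(2,3)$. The first is close to the theorem of Kaibel and Wolff \cite{KW} that simple $0/1$-polytopes are products of simplices.

\begin{lem}\label{top}
If $t=\delta$, all weights are one and $A=U_1\cdots U_\delta$ for a partition $Z=U_1\sqcup\dots\sqcup U_\delta$.
\end{lem}

\begin{proof}
By Lemma \ref{local}(1), each vertex is a product of $\delta$ distinct variables of weight one, and there are no extra facets. In particular, all monomials of $A$ are squarefree. Fix a vertex $v=a_1\cdots a_\delta$. Each neighbour $v^z$ equals $vz/a_i$ for some $i$. Let $U_i$ consist of $a_i$ and the corresponding variables $z$. The $t$ equations $\ell_{U_i}=1$ hold at $v$ and its neighbours, so they define the affine span of $\Pi$. As there are no extra facets, $\Pi$ is the set of their non-negative solutions.
\end{proof}

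Observe that, when $\delta=3$, a monomial $yu\in A$ with $w(y)=2$ is always a vertex: it is found by maximizing first $\ell_y$ and then $\ell_u$.

\begin{lem}\label{heavy}
Suppose that $t=1$ and some weight exceeds one. Then either $A$ is affinely independent, or $\delta=3$ and $A=S(U;Y\cup\{1\})$, where $Z=U\sqcup Y$ and the variables in $U$ have weight one.
\end{lem}

\begin{proof}
If $w(z)=\delta$, the monomial $z$ is a vertex, and all its neighbours lie on the facet $z$. So $A$ consists of this vertex and its neighbours.

Otherwise $\delta=3$, all weights are at most two, and there is a vertex $v=ya$ with $w(y)=2$. It lies on one extra facet $G$, and its neighbour off $G$ must be $a^3$. Each other neighbour $v^z$ is either $yz$, with $w(z)=1$, or $za^{3-w(z)}$. Let $U$ consist of $a$ and the variables $z$ of the first kind, and let $Y=Z\setminus U$. Evaluating at $v$ and its neighbours gives $\ell_G=1-\ell_Y$. Hence $A\subset S:=S(U;Y\cup\{1\})$.

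For every $u\in U$ the monomial $yu$ lies in $A$, so it is a vertex. By the same reasoning, and because $A\subset S$, its neighbours include $u^3$ and $zu^{3-w(z)}$ for all $z\in Y\setminus\{y\}$. Thus $\Pi=\conv S$. Lemma \ref{local}(5), applied to the vertex $a^3$, gives $A=S$.
\end{proof}

By a \emph{root} we mean the difference of two unit vectors of $\RR^Z$.

\begin{lem}\label{roots}
If $t=1$ and all weights are one, the primitive vector of every edge is a root.
\end{lem}

\begin{proof}
Let $v,v'$ be the endpoints of an edge, and let $\sigma=\supp v\cup\supp v'$. By Lemma \ref{local}(2),(3), each endpoint misses at most one variable of $\sigma$. So $2\le|\sigma|\le4$.

If $|\sigma|=2$, either the endpoints are $a^2b$ and $ab^2$, or one is a pure power and Lemma \ref{local}(2) applies. If $|\sigma|=3$, either they are $abc$ and $a^2b$, or they are $a^{\delta-j}b^j$ and $a^{\delta-j'}c^{j'}$. In the latter case both $j$ and $j'$ equal the lattice length. If $|\sigma|=4$, they are $abc$ and $abc'$. In each case the primitive vector is a root.
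\end{proof}

\begin{lem}\label{light}
Suppose that $t=1$ and all weights are one. If $\delta=2$, then $A=UZ$ for some $U\subset Z$. If $\delta=3$, then $A$ is a system of Example \ref{trunc} or of Example \ref{prod}(a), (b) or (c).
\end{lem}

\begin{proof}
Independent roots form a forest on $Z$. The roots at a vertex form a spanning tree, so the lattice consists of all integer points with $\ell_Z=\delta$. The directions of a facet are spanned by a forest with two components. Hence each facet is defined by an inequality
$$\ell_B\le r(B):=\max_\Pi\ell_B,\qquad \emptyset\ne B\subsetneq Z.$$
Call $B$ a \emph{cut} if this inequality defines an extra facet $F_B$.

If $B$ is a cut and $C\supsetneq B$, then $r(C)>r(B)$, since otherwise $F_B$ would lie in a facet $z\in C\setminus B$. In particular $0<r(B)<\delta$. Also $|Z\setminus B|\ge2$, since $Z\setminus B=\{z\}$ would give $\ell_z>0$ on all of $\Pi$.

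We use the greedy property of polymatroids \cite{E}: for $C\subset C'$, some vertex maximizes both $\ell_C$ and $\ell_{C'}$. Indeed, these functions never change in opposite directions along a root, so a vertex maximizing their sum maximizes each. It follows that
\begin{equation}\label{submod}
r(B\cap B')+r(B\cup B')\le r(B)+r(B'),
\end{equation}
and that $F_B\cap F_{B'}\ne\emptyset$ if equality holds for two cuts.

\vskip 2mm\noindent{\bf Claim 1.} If $B\ne B'$ are cuts with $r(B)\le r(B')$, then $\delta=3$ and one of the following holds:
\begin{itemize}
\item[(i)] $r(B)=r(B')=1$, $B\cap B'=\emptyset$ and $r(B\cup B')=2$;
\item[(ii)] $r(B)=1$, $r(B')=2$ and $B\subset B'$;
\item[(iii)] $r(B)=r(B')=2$ and $B\cap B'=\emptyset$;
\item[(iv)] $r(B)=r(B')=2$, $B\cap B'\ne\emptyset$ and $B\cup B'=Z$.
\end{itemize}

Nested cuts satisfy (ii). Suppose they are not nested and (iii) does not hold. Then $r(B\cup B')>r(B')$. By \eqref{submod}, either $r(B)=1$ and the cuts are disjoint, or $r(B)=r(B')=2$ and $r(B\cap B')=1$. In both cases $r(B\cup B')=r(B')+1$, and \eqref{submod} is an equality.

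Unless $\delta=3$ and (i) holds, we therefore have $r(B\cup B')=\delta$. On the non-empty face $F_B\cap F_{B'}$ we get
$$\ell_{B\cup B'}=r(B)+r(B')-\ell_{B\cap B'}\ge\delta .$$
So this face lies in every facet $z\notin B\cup B'$. As it lies in no third facet, $B\cup B'=Z$. If the cuts were disjoint, then $\ell_B+\ell_{B'}=\delta=r(B)+r(B')$ would make $\ell_B$ constant on $\Pi$. Hence (iv) holds.

\vskip 2mm\noindent{\bf Claim 2.} If $B,B',B''$ are distinct cuts, each pair of them is of type (iii).

\vskip 1mm
We go through the values of $(r(B),r(B'),r(B''))$.

For $(1,1,1)$, take a vertex maximizing both $\ell_{B\cup B'}$ and $\ell_{B\cup B'\cup B''}$. It lies on $F_B$ and $F_{B'}$. By Lemma \ref{local}(1) it does not lie on $F_{B''}$, so $r(B\cup B'\cup B'')=2$. Then $F_B\cap F_{B'}$ lies in the facets $z\in B''$, which is impossible.

For $(1,1,2)$, we have $B\sqcup B'\subset B''$. Hence $\emptyset\ne F_B\cap F_{B'}\subset F_{B''}$, which is impossible.

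For $(1,2,2)$, we have $B\subset B'\cap B''$, so $B'\cup B''=Z$. Then $\ell_{B'}+\ell_{B''}\ge4$ on $F_B$. This gives $F_B\subset F_{B'}$, which is impossible.

For $(2,2,2)$, suppose that $B,B'$ are of type (iv). The set $B''$ is contained in neither of them, so it meets both. Thus all three pairs are of type (iv), and the three complements are pairwise disjoint. Each complement $C$ satisfies $\ell_C\ge1$ on $\Pi$. Since $\delta=3$, these functions are constant, which is impossible. This proves Claim 2.

\vskip 2mm
The set $A$ consists of all monomials of degree $\delta$ satisfying the inequalities of the cuts. If $\delta=2$, there is at most one cut $B$, so $A=Z^2$ or $A=(Z\setminus B)Z$.

Let $\delta=3$. If the cuts are pairwise disjoint and all have $r=2$, we get Example \ref{trunc}. Otherwise there are at most two cuts. A single cut with $r(B)=1$ gives $(Z\setminus B)^2Z$, of type (a). Pairs of types (ii), (i) and (iv) give
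$$(Z\setminus B')(Z\setminus B)Z,\qquad (Z\setminus(B\cup B'))(Z\setminus B)(Z\setminus B'),\qquad (Z\setminus B)Z(Z\setminus B'),$$
of types (a), (b) and (c) respectively.
\end{proof}

\begin{lem}\label{two}
Suppose that $t=2$ and $\delta=3$. Then $Z=V\sqcup Y$, where the variables in $V$ have weight one, and one of the following holds: $A=S(V;Y)$; or all weights are one and $A=UVY$ for some $U\subset V$.
\end{lem}

\begin{proof}
No weight equals three, since every vertex involves at least two variables. Some vertex involves exactly two. Indeed, a vertex $abc$ lies on an extra facet, and the edge leaving that facet ends at a different monomial in $a,b,c$.

So let $v=a^{3-w(b)}b$ be a vertex, with $a\ne b$ and $w(a)=1$. It lies on no extra facet. By Lemma \ref{local}(2),(4), each neighbour $v^z$ is either $vz/a$, with $w(z)=1$, or $za^{3-w(z)}$. Let $V$ consist of $a$ and the variables $z$ of the first kind, and let $Y=Z\setminus V$. Then $\ell_Y=1$ at $v$ and at all its neighbours, hence on $\Pi$. Thus $A\subset S(V;Y)$.

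Suppose some $y\in Y$ has weight two. Then $yu\in A$ for some $u\in V$. Any such monomial is a vertex. Since $\ell_Y=1$, its neighbours must be $yu'$, for $u'\in V\setminus\{u\}$, and $zu^{3-w(z)}$, for $z\in Y\setminus\{y\}$. Applying this again to each $yu'$, we find $\Pi=\conv S(V;Y)$. Lemma \ref{local}(5) gives $A=S(V;Y)$.

Suppose all weights are one. Each vertex is $qy$ with $q\in V^2$ and $y\in Y$. For $y'\in Y\setminus\{y\}$, the edge leaving the facet $y'$ ends at a vertex $q'y'$. By Lemma \ref{local}(2) we have $\supp q'=\supp q$, so $q'=q$. Hence $\Pi=\Pi'\times\conv Y$, where $\Pi'\subset\RR^V$ is smooth of dimension $|V|-1$. The set $V$ is a weighting of $\Pi'$ of degree two, and Lemma \ref{light} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allsmooth}]
Sufficiency follows from the examples and Proposition \ref{GKZ}. Conversely, let $X_P$ be smooth of positive dimension. It suffices to show that $\Pi\cap M$ is affinely independent or is one of the examples.

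By Lemma \ref{weights}, $\Pi\cap M$ arises from a set $A$ described in Lemma \ref{top}, \ref{heavy}, \ref{light} or \ref{two} by substituting $\mu_z$ for $z$ and multiplying by $\mu$. This operation is an affine map which is injective on the affine span of $A$. It therefore preserves affine independence. It sends variables of weight one to variables, and it keeps two of them distinct whenever their difference is a direction of that span. We read $\mu$ as a product of $3-\delta$ singletons.

In Lemma \ref{top}, we obtain a product of three sets of variables, and injectivity is condition (e). In Lemma \ref{light}, the substitution only renames the variables; for $\delta=2$ we obtain type (d) with $W=\{\mu\}$. For the product in Lemma \ref{two}, injectivity gives type (d).

There remain the sets $S(U;Y)$ of Lemmas \ref{heavy} and \ref{two}. The differences of the variables of $U$ are directions of the affine span. Modulo these directions, the members of $Y$ give an affine basis. By injectivity, their images $\bar y$ are distinct and affinely independent. So we obtain Example \ref{scroll}.
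\end{proof}

To pass to Togliatti systems, we recall a computation from \cite[Example 3.3]{MMR}.

\begin{lem}\label{quadric}
Let $B_1,\dots,B_s$, $s\ge2$, be a partition of all the variables. Exactly one quadric contains $P(B_1,\dots,B_s)$, and it contains no other cubic monomial.
\end{lem}

\begin{proof}
Let $Q=\sum\alpha_ia_i^2+\sum_{i<j}\alpha_{ij}a_ia_j$ vanish on this set. If $x_i,x_j$ are in different blocks, the points $x_i^2x_j$ and $x_ix_j^2$ give $\alpha_i=\alpha_j=-\frac25\alpha_{ij}$. So the $\alpha_i$ have a common value $\alpha$. If $x_i,x_j$ are in one block and $x_l$ is in another, the point $x_ix_jx_l$ gives $\alpha_{ij}=2\alpha$. Thus, on cubic monomials, $Q$ is a multiple of $\sum_i(\deg_{B_i})^2-5$. This vanishes exactly when the non-zero block degrees are $2$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The systems (1)--(4) contain no cube. They are smooth by Theorem \ref{allsmooth}, since (2) falls under (c), (d) or (e), up to exchanging $U$ and $W$. We check that they lie on quadrics. For (1) use Lemma \ref{quadric}. In (2) the function $\deg_U$ takes only the values $1$ and $2$. In (4) the system lies in a hyperplane.

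In (3), let $U^c$ be the set of variables outside $U$. Then $|Y|\le|U^c|+1$, and at most $|U^c|$ members of $Y$ are linear. If $|U^c|\le1$, this gives $|P|\le\binom{n+1}2+n<\binom{n+2}2$. So $|U^c|\ge2$. Extend the points $\bar y$ to an affine basis of $\mathbb{Q}^{U^c}$, and let $h_0,h_1,h_2$ be three of its barycentric coordinates. The independent quadrics $h_0h_1$ and $h_0h_2$ both vanish on $P$.

Conversely, let $P$ be a smooth Togliatti system. It is too large to be affinely independent. So it lies between a system $P'$ of Examples \ref{trunc}--\ref{scroll} and the skeleton of $P'$. A cube in $P'$ would be a vertex, hence $P'$ contains no cube.

If $P'=T(W;B_1,\dots,B_s)$, the blocks cover $W$ and $s\ge2$. For $s=2$ we get $P=B_1WB_2$, which is of type (2). For $s\ge3$ we get (4) if $W$ is a proper subset, and (1) otherwise, by Lemma \ref{quadric}.

If $P'=UVW$, then $U\cap V\cap W=\emptyset$. This excludes (a) and (b), and it gives $U\cap W=\emptyset$ in (d). In (e) it forces one of the pairwise intersections to be empty. So $P'$ is of type (2). In (e) all its monomials are vertices. In (d) and (c) we have, respectively,
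$$P'=U^2W\cup U(V\setminus U)W,\qquad P'=U^2W\cup UW^2\cup U(V\setminus(U\cup W))W.$$
In each formula the last set consists of vertices. The other sets are unions of faces $xU^2$ or $xW^2$, all of whose points belong to the skeleton. Hence $P=P'$.

If $P'=S(U;Y)$, the absence of cubes is the condition in (3). Then $P'$ is a union of faces $yU$ and $yU^2$, so again $P=P'$.

Finally, $\dim\conv(UVW)$ is $|U\cup V\cup W|$ minus the number of connected components of the hypergraph $\{U,V,W\}$. The other dimensions were found in Examples \ref{trunc} and \ref{scroll}.
\end{proof}

Part (1) of the next corollary is the classification of Micha{\l}ek and Mir\'o-Roig.

\begin{cor}
Let $P$ be a smooth monomial Togliatti system of cubics.
\begin{enumerate}
\item $P$ is minimal if and only if $P=P(B_1,\dots,B_s)$ for a partition of all the variables into blocks of size at most $n-1$.
\item Suppose $\dim X_P=n$. If $X_P$ is not covered by lines, or has Picard number at least four, then $P$ is minimal.
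\end{enumerate}
\end{cor}

\begin{proof}
Systems of types (3) and (4) lie on two independent quadrics, so they are not minimal. A system of type (2) is contained in the Togliatti system $P(U,U^c)$, so it equals it if it is minimal. A block of size $n$ is excluded, because it gives only $\binom{n+2}2-1$ monomials. The converse follows from Lemma \ref{quadric}.

The varieties of types (2) and (3) have Picard number at most three. When they have dimension $n$ they are covered by lines. In type (2) the lines are obtained by scaling the variables of $U$, and in type (3) they lie in the fibres of the scroll.
\end{proof}

\begin{ex}
For $n=3$, the product $\{x_0,x_1\}\{x_0,x_1,x_2\}\{x_2,x_3\}$ has ten monomials. It is a smooth Togliatti system which is not minimal.

For $n=2m\ge4$, take $U=\{x_0,\dots,x_m\}$ and $Y=\{x_0x_1,x_{m+1},x_{m+2},x_{m+3}^2,\dots,x_n^2\}$. Then $S(U;Y)$ has exactly $\binom{n+2}2$ monomials and defines a smooth $n$-fold. Its ideal has $\binom{n+2}3$ generators, the most that the definition allows. So the bound $\binom{n+1}3+n+1$ of \cite{MMR} is special to minimal systems. For $n=4$ this is the example of \cite[Section 2]{MMR}.
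\end{ex}

The list of varieties does not grow if we allow cubics which are not monomials, as long as the image is toric.

\begin{cor}
Let $X\subset\PP^N$ be the closure of the image of a rational map $\varphi$ from $\PP^n$ given by arbitrary cubics. If $X$ is smooth and isomorphic to a toric variety, then $(X,\cO_X(1))$ is isomorphic to one of the polarized varieties of Theorem \ref{allsmooth}, in some number of variables.
\end{cor}

\begin{proof}
Assume $\dim X>0$. Let $\Pi$ be the polytope of $\cO_X(1)$, and let $D_F$ be the invariant divisor of a facet $F$. A general line $\Lambda\subset\PP^n$ lies in the domain of $\varphi$, and its image meets the torus. Put $w(F)=\deg(\varphi|_\Lambda)^*D_F$ and $Z=\{F\mid w(F)>0\}$. For each lattice point $p$, the divisor $\sum\ell_F(p)D_F$ has class $\cO_X(1)$. So $\sum w(F)\ell_F$ is a constant $\delta\le3$.

Let $\chi$ be a character of order zero along all $D_F$ with $F\in Z$. Then $\chi\circ\varphi$ is a unit near $\Lambda$, so it is constant, and $\chi$ is trivial. Hence $Z$ is a weighting. Now replace each $z\in Z$ by the $w(z)$-th power of a new variable, and multiply by a monomial of degree $3-\delta$. This realizes the lattice points of $\Pi$ as a system of cubic monomials.
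\end{proof}

\section{Higher degrees}

By Theorem \ref{mainthm}, a smooth monomial Togliatti system of cubics with $\dim X_P=n$ is specified by $O(n)$ variables and monomials. So there are only $\exp(O(n\log n))$ of them. We now show that this fails in higher degree, even for minimal systems. Let $\tau(n,d)$ be the number of minimal monomial Togliatti systems of degree $d$ in $R$, and let $\tau^s(n,d)$ be the number of smooth ones among them.

\begin{thm}\label{count}
For fixed $d\ge4$ and $n\to\infty$,
$$\log\tau^s(n,d)\sim\log\tau(n,d)\sim\frac{n^{d-1}\log n}{(d-1)!}.$$
The formula for $\tau(n,d)$ also holds for $d=3$. The same asymptotics hold for systems counted up to permutation of the variables.
\end{thm}

The lower bound comes from the following construction. Let $d\ge3$, $N\ge d-1$, $K\ge1$ and $n=N+K+d$. Name the $n+1$ variables
$$u_1,\dots,u_N,\quad z_0,\dots,z_K,\quad w_1,\dots,w_{d-2},\quad y,\ y'.$$
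Let $\mathcal U$ be the set of squarefree monomials of degree $d-1$ in $u_1,\dots,u_N$, and let $\sigma_i$ be the $i$-th elementary symmetric polynomial in these variables. Put $\omega_i=w_1\cdots w_i$, with $\omega_0=1$, and $\theta_j=(-1)^jj$. For an arbitrary map $\gamma:\mathcal U\to\{0,\dots,K\}$, define
\begin{align*}
f_\gamma={}&\omega_{d-3}\sum_{j=0}^{K-1}(-1)^jz_jz_{j+1}
+\sum_{j=1}^K\sum_{i=0}^{d-2}(-1)^i\,i!\,\theta_j\,z_j\,\omega_{d-2-i}\,\sigma_i\\
&+(-1)^{d-1}(d-1)!\sum_{m\in\mathcal U}\theta_{\gamma(m)}\,m .
\end{align*}
All monomials of $f_\gamma$ are squarefree of degree $d-1$. Let $P_\gamma$ consist of the monomials of degree $d$ which are not pure powers and do not occur in $Lf_\gamma$.

\begin{prop}\label{construction}
The sets $P_\gamma$ are pairwise distinct minimal monomial Togliatti systems. For $d\ge4$ they are smooth.
\end{prop}

\begin{proof}
Write $f=f_\gamma$ and $I=I_{P_\gamma}$. Let $g\in R_{d-1}$ satisfy $Lg\in I$. We first show that $g$ is a multiple of $f$.

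Fix a variable $x\ne y,y'$, and set all variables other than $x,y,y'$ equal to zero. Each monomial of $f$ involves at least two variables different from $y,y'$, so all monomials of $Lf$ vanish. Hence $x+y+y'$ divides $ax^d+by^d+c(y')^d$, where $a,b,c$ are the coefficients of these powers in $Lg$. Substituting $x=-y-y'$ gives $a=b=c=0$. So no pure power occurs in $Lg$, and every monomial of $Lg$ occurs in $Lf$.

It follows that $Lg$ has degree at most two in each variable, so the monomials of $g$ are squarefree. For a squarefree $m$ and a variable $x\mid m$, the coefficient of $xm$ in $Lg$ is then the coefficient $[m]$ of $m$ in $g$. The same holds for $f$. Therefore every monomial of $g$ occurs in $f$. In particular $[\omega_{d-2}z_0]=0$.

For a form $g$ with this property, the vanishing in $Lg$ of the coefficients of
$$\omega_{d-3}z_jz_{j+1}z_{j+2},\qquad \omega_{d-2}z_jz_{j+1},\qquad qz_j\omega_{d-1-i},\qquad mz_{\gamma(m)}$$
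is expressed, respectively, by
\begin{align*}
{}[\omega_{d-3}z_{j+1}z_{j+2}]&=-[\omega_{d-3}z_jz_{j+1}] &&(0\le j\le K-2),\\
{}[\omega_{d-2}z_{j+1}]&=-[\omega_{d-2}z_j]-[\omega_{d-3}z_jz_{j+1}] &&(0\le j\le K-1),\\
{}[qz_j\omega_{d-2-i}]&=-\textstyle\sum_{u\mid q}\,[(q/u)z_j\omega_{d-1-i}] &&(1\le j\le K),\\
{}[m]&=-\textstyle\sum_{u\mid m}\,[(m/u)z_{\gamma(m)}] &&(m\in\mathcal U,\ \gamma(m)\ne0).
\end{align*}
Here $q$ is a squarefree monomial in $u_1,\dots,u_N$ of degree $i$, with $1\le i\le d-2$, and $u$ runs over variables. The coefficients of $f$ satisfy these equations. So the displayed monomials do not occur in $Lf$, and the coefficients of $g$ satisfy the equations too. Read in order, they determine all coefficients of $g$ from $[\omega_{d-3}z_0z_1]$. Thus the kernel of $\times L:R_{d-1}\to(R/I)_d$ is $\langle f\rangle$.

This map is not surjective. Indeed, $R/I$ maps onto $k[z_0,y,y']/(z_0^d,y^d,(y')^d)$, whose dimensions in degrees $d-1$ and $d$ are $\binom{d+1}2<\binom{d+2}2-3$. Since the kernel has dimension one, $|P_\gamma|\ge\dim R_{d-1}$. So $P_\gamma$ is a Togliatti system.

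Removing from $I$ any generator which is not a pure power makes $\times L$ injective, so $P_\gamma$ is minimal. The system determines $f_\gamma$, normalized by the coefficient of $\omega_{d-3}z_0z_1$, and hence it determines $\gamma$.

For $d\ge4$, each monomial of $Lf$ involves at least three variables. Thus $P_\gamma$ contains all monomials in exactly two variables, and no pure power. In the original notation, its vertices are the $x_i^{d-1}x_j$, $i\ne j$. The monoid at such a vertex is freely generated by $x_j/x_i$ and the $x_l/x_j$ with $l\ne i,j$. So $X_{P_\gamma}$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Take $K=\lfloor n/\log n\rfloor$ and $N=n-K-d$. Proposition \ref{construction} gives $(K+1)^{\binom N{d-1}}$ systems, which proves the lower bounds.

For the upper bound, let $P$ be minimal and put $D=\dim R_{d-1}$. By Proposition \ref{criterion}, the form $f$ with $Lf\in I_P$ is unique up to a scalar. By minimality, $I_P$ is generated by the pure powers and the monomials of $Lf$. Each monomial of $P$ imposes one linear condition on $f$, so some $D-1$ of them determine $\langle f\rangle$, and hence $P$. Therefore
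$$\tau(n,d)\le\binom{\dim R_d}{D-1}\le\Big(\frac{3\dim R_d}{D}\Big)^D=\Big(\frac{3(n+d)}d\Big)^D,$$
and $D\sim n^{d-1}/(d-1)!$. The last assertion holds because $\log(n+1)!=o(n^2\log n)$.
\end{proof}

\begin{rem}
Let $d\ge4$, and let $H\subset\mathcal U$ be any $(d-1)$-uniform hypergraph on $N$ vertices. Take $K=1$, and let $\gamma$ be the indicator function of $H$. For $m\in\mathcal U$ and a variable $u\mid m$, the monomial $um$ lies in $I_{P_\gamma}$ if and only if $m\in H$. So $H$ can be read off from the generators of a minimal smooth monomial Togliatti system in only $N+d+2$ variables.
\end{rem}

\end{document}
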